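# Complex time and the linear trace Li-Yau-Hamilton inequality

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $g(t)$, $0\le t\le T$, be complete Kähler metrics on a noncompact manifold $M^m$ which evolve by the Kähler-Ricci flow
$$
\partial_t g_{\alpha\bar\beta}=-R_{\alpha\bar\beta}.\tag{0.1}
$$
Assume that their holomorphic bisectional curvature is nonnegative and uniformly bounded. Let $h$ be a Hermitian symmetric tensor, smooth on $M\times[0,T]$, which solves the Lichnerowicz heat equation. In a unitary frame, with $\Delta=\frac12(\nabla_i\nabla_{\bar i}+\nabla_{\bar i}\nabla_i)$, the equation is
$$
(\partial_t-\Delta)h_{\gamma\bar\delta}=R_{\beta\bar\alpha\gamma\bar\delta}h_{\alpha\bar\beta}-\tfrac12\big(R_{\gamma\bar p}h_{p\bar\delta}+R_{p\bar\delta}h_{\gamma\bar p}\big).\tag{0.2}
$$
Write $H$ for the trace of $h$. Put $\operatorname{div}(h)_\alpha=\nabla_\gamma h_{\alpha\bar\gamma}$, with conjugate $\operatorname{div}(h)_{\bar\alpha}$. For a $(1,0)$ vector $V$, set
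$$
\begin{aligned}
Z(V)={}&\tfrac12\big[\nabla_{\bar\alpha}\operatorname{div}(h)_\alpha+\nabla_\alpha\operatorname{div}(h)_{\bar\alpha}\big]+R_{\beta\bar\alpha}h_{\alpha\bar\beta}\\
&+2\operatorname{Re}\big(\operatorname{div}(h)_\alpha V^\alpha\big)+h(V,\bar V)+\frac Ht .
\end{aligned}
$$
We give a short proof of the main theorem of Ni and Tam [N-T1, Theorem 1.2], the linear trace Li-Yau-Hamilton (LYH) inequality. Below, $r_0$ is the $g(0)$-distance from a fixed point.

**Theorem 2.1** (Ni-Tam). *Assume that $h(\cdot,0)\ge0$ and that, for some $b>0$,*
$$
\|h\|(x,0)\le e^{b(1+r_0(x))},\qquad \int_0^T\!\!\int_M e^{-br_0^2}\|h\|^2\,dV_t\,dt<\infty.\tag{0.3}
$$
*Then $Z(V)\ge0$ on $M\times(0,T]$ for every $V$.*

Inequalities of this kind begin with Li-Yau [L-Y] and Hamilton [H]. Cao [Co1-2] proved the matrix inequality for (0.1), and Chow-Hamilton [C-H] found the linear trace inequality for the real Ricci flow. The proof in [N-T1] starts from Cao's inequality and has two long parts. One computes the evolution of $Z$ term by term, by commuting covariant derivatives and differentiating the minimizing vector field. The other establishes weighted integral bounds for $\|\nabla h\|^2$, $\|\nabla h\|^4$ and $\|\nabla\nabla h\|^2$, so that a maximum principle applies. Ni-Niu [N-N] later treated $(p,p)$-forms, using the commutation of the Hodge Laplacian with the divergence to organize the computation.

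The work closest to ours is that of Chow-Chu [C-C], in the real case. They extend $h$ to space-time by a divergence relation and show that the extension solves a Lichnerowicz equation for a space-time connection. They verify this from the computations of [C-H] and explain it by linearizing the flow. We borrow their extension. The view of LYH inequalities as preserved positivity on space-time is developed further in [C-K, CR-T].

Two observations replace the two long parts of the original proof.

First, put $t=e^{z^0+\bar z^0}$. Then $t^2Z$ comes from a Hermitian form in $m+1$ complex variables. The evolution equation of this form follows from the fact that certain first order operators commute. It requires no space-time connection, no second Bianchi identity, and no evolution equation for the curvature or for $\operatorname{div}(h)$.

Second, the divergence relation supplies a favorable quadratic term at a first zero. As in [L-Y], such a term allows one to work on a relatively compact set. No estimate for the derivatives of $h$ is then needed.

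We use the same outside results as [N-T1]: Cao's inequality, which concerns the metric alone, a scalar maximum principle, and the existence of a distance-like function. No result of [N-T1] is assumed.

In §1 we state these three results and show that $h$ is nonnegative and of at most exponential growth. Theorem 2.1 is proved in §2. The Liouville theorems of [N-T1] are now known to hold without the flow [N-T3, L], and §3 recovers them by a condensed form of Liu's argument.

## §1 Growth and nonnegativity of the tensor

In this section and the next, $h$ satisfies the hypotheses of Theorem 2.1. On functions we write $\Box=\partial_t-g^{i\bar j}\partial_i\partial_{\bar j}$ and $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$. We fix a large constant $K\ge1$, depending only on $m$ and the curvature bound. In particular $0\le\operatorname{Ric}\le Kg$, so the metrics are nonincreasing in $t$ and uniformly equivalent. The following facts hold for such a flow.

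**(A)** (Cao [Co1-2]; see also [N-N, Theorem 1.3] with $p=1$.) *For $t>0$ and every $(1,0)$ vector $V$, the following Hermitian tensor is nonnegative:*
$$
Q(V)_{\alpha\bar\beta}=\partial_tR_{\alpha\bar\beta}+R_{\alpha\bar\gamma}R_{\gamma\bar\beta}+V^\gamma\nabla_\gamma R_{\alpha\bar\beta}+\bar V^\gamma\nabla_{\bar\gamma}R_{\alpha\bar\beta}+R_{\alpha\bar\beta\gamma\bar\delta}V^\gamma\bar V^\delta+\frac{R_{\alpha\bar\beta}}t .
$$

**(B)** (The Karp-Li maximum principle, in the form [N-T2, Theorem 1.2].) *Let $w$ be smooth with $\Box w\le0$ and $w(\cdot,0)\le0$. If $\int_0^T\!\int_Me^{-br_0^2}w_+^2\,dV_0\,dt<\infty$ for some $b>0$, then $w\le0$.*

**(C)** (Shi [Sh]; see also [T].) *There is a smooth function $\rho\ge1+r_0$ on $M$ whose gradient and Hessian with respect to $g(0)$ are bounded.*

The next two arguments are the standard ones, as in [N-T1, §1].

**Lemma 1.1.** *There are a constant $N\ge K$ and a smooth proper function $f\ge0$ on $M\times[0,T]$ such that, with $\phi=e^f$,*
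$$
|\nabla f|^2\le N,\qquad \Box f\ge7N,\qquad (m+1)\big(1+\|h\|^2\big)^{1/2}\le\phi.\tag{1.1}
$$

*Proof.* Let $v=(m+1)(1+\|h\|^2)^{1/2}$. Equations (0.1) and (0.2) give
$$
\Box\|h\|^2\le-2\sum_\gamma\|\nabla_\gamma h\|^2+2K\|h\|^2,
$$
so $\Box v\le Kv$ by the Schwarz inequality.

Take $f=\mu(1+t)+b\rho$. The complex Hessian of $\rho$ does not depend on the metric, so $|\nabla\rho|$ and $\Delta\rho$ are bounded on $M\times[0,T]$. Choose $N$, and then $\mu$, so large that the first two inequalities hold and $e^\mu\ge2(m+1)$. Then $\Box\phi\ge K\phi$, and $\phi\ge v$ at $t=0$. The positive part of $e^{-Kt}(v-\phi)$ is at most $(m+1)\|h\|$. Hence (0.3) and (B) give $v\le\phi$. ∎

At the center of normal coordinates we have
$$
\Delta h_{\gamma\bar\delta}=\partial_i\partial_{\bar i}h_{\gamma\bar\delta}+\tfrac12(R_{\gamma\bar p}h_{p\bar\delta}+R_{p\bar\delta}h_{\gamma\bar p}).
$$
At that point (0.2) therefore reads
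$$
\partial_th_{\gamma\bar\delta}=\partial_i\partial_{\bar i}h_{\gamma\bar\delta}+R_{j\bar i\gamma\bar\delta}h_{i\bar j}.\tag{1.2}
$$

**Proposition 1.1.** *The tensor $h$ is nonnegative on $M\times[0,T]$.*

*Proof.* Let $\epsilon>0$. The tensor $h+\epsilon\phi^2g$ is positive at $t=0$, and by (1.1) it is positive outside a compact set. Suppose it has a unit null vector $V$ at some first time. Extend $V$ with constant coefficients in normal coordinates at that point. There $h\ge-\epsilon\phi^2g$, and $\Box\phi^2\ge10N\phi^2$ by (1.1). Since the bisectional curvature is nonnegative, (1.2) gives
$$
0\ge\Box\big[h(V,\bar V)+\epsilon\phi^2|V|^2\big]\ge\epsilon\phi^2\big(10N-\operatorname{Ric}(V,\bar V)\big)>0.
$$
This is impossible. Now let $\epsilon\to0$. ∎

## §2 The linear trace inequality

This section proves the result announced in the introduction.

**Theorem 2.1.** *If $h$ satisfies (0.2), (0.3) and $h(\cdot,0)\ge0$, then $Z(V)\ge0$ on $M\times(0,T]$ for every $(1,0)$ vector $V$.*

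Add a complex variable $z^0$ to local holomorphic coordinates $z^1,\dots,z^m$, and set
$$
t=e^{z^0+\bar z^0},\qquad a^{i\bar j}=t\,g^{i\bar j}.
$$
Thus $\partial_0=\partial_{\bar0}=t\partial_t$ on functions of $(x,t)$. Capital indices run from $0$ to $m$, and all other indices from $1$ to $m$. Extend $h$ to a form $\hat h$ by $\hat h_{\alpha\bar\beta}=h_{\alpha\bar\beta}$ and
$$
\hat h_{\alpha\bar0}=t\operatorname{div}(h)_\alpha,\qquad
\hat h_{0\bar\beta}=t\operatorname{div}(h)_{\bar\beta},\qquad
\hat h_{0\bar0}=t^2Z(0).
$$
This form is Hermitian. Its new components extend continuously by zero to $t=0$, and
$$
t^2Z(V)=\hat h(U,\bar U)\qquad\text{for }U=\partial_0+tV.\tag{2.1}
$$
It satisfies the divergence relation
$$
\hat h_{A\bar0}=a^{i\bar j}\,\partial_i\hat h_{A\bar j}+(\partial_Aa^{i\bar j})\,h_{i\bar j}.\tag{2.2}
$$
For $A=\alpha$ this is the definition of $\operatorname{div}(h)$, because
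$$
\partial_\alpha a^{k\bar j}=-a^{i\bar j}\Gamma^k_{\alpha i},\qquad \Gamma^k_{\alpha i}=\Gamma^k_{i\alpha}.\tag{2.3}
$$
For $A=0$ it is the definition of $Z(0)$. Indeed, $\partial_0a^{i\bar j}=t\delta_{ij}+t^2R_{j\bar i}$ in a unitary frame. The two double divergences in $Z$ are equal, since the two Ricci terms in their difference cancel.

**Lemma 2.1.** *For all $0\le A,B\le m$,*
$$
\begin{aligned}
t\,\partial_t\hat h_{A\bar B}={}&a^{i\bar j}\partial_i\partial_{\bar j}\hat h_{A\bar B}+(\partial_Aa^{i\bar j})\,\partial_{\bar j}\hat h_{i\bar B}\\
&+(\partial_{\bar B}a^{i\bar j})\,\partial_i\hat h_{A\bar j}+(\partial_A\partial_{\bar B}a^{i\bar j})\,h_{i\bar j}.
\end{aligned}\tag{2.4}
$$

*Proof.* Let $E_{A\bar B}$ be the right side minus the left side. This is a Hermitian matrix. We show that it satisfies the relation (2.2) and that its spatial block vanishes.

The vector fields $X^j=a^{i\bar j}\partial_i$ commute, since by (2.3)
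$$
[X^j,X^k]=-a^{i\bar j}a^{q\bar k}\big(\Gamma^p_{iq}-\Gamma^p_{qi}\big)\partial_p=0.
$$
(This form of the Kähler condition is familiar in deformation quantization [K].) On $(1,0)$-forms $\xi=\xi_Adz^A$ define
$$
(L^j\xi)_A=a^{i\bar j}\partial_i\xi_A+(\partial_Aa^{i\bar j})\,\xi_i,\qquad L^0\xi=-\xi.
$$
The first formula is that of a Lie derivative: $(L^j\xi)(Y)=X^j(\xi(Y))-\xi([X^j,Y])$ for $(1,0)$ fields $Y$. By the Jacobi identity, $L^0,\dots,L^m$ commute with one another.

Put $\eta_B=\hat h_{A\bar B}dz^A$ and $E_B=E_{A\bar B}dz^A$. Relation (2.2) says that $\sum_CL^C\eta_C=0$. Hence
$$
E_B=\sum_C\Big(L^C\partial_{\bar C}\eta_B+[\partial_{\bar B},L^C]\eta_C\Big)=\sum_CL^C\big(\partial_{\bar C}\eta_B-\partial_{\bar B}\eta_C\big),\tag{2.5}
$$
where the first equality is the definition of $E$. The last bracket is skew in $B,C$, while $L^BL^C$ is symmetric. So $\sum_BL^BE_B=0$, that is,
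$$
E_{A\bar0}=a^{i\bar j}\,\partial_iE_{A\bar j}+(\partial_Aa^{i\bar j})\,E_{i\bar j}.\tag{2.6}
$$

By (2.3) and (2.5), the spatial block
$$
E_{\alpha\bar\beta}=t\Big[g^{i\bar j}\nabla_i\big(\nabla_{\bar j}h_{\alpha\bar\beta}-\nabla_{\bar\beta}h_{\alpha\bar j}\big)+\nabla_{\bar\beta}\operatorname{div}(h)_\alpha-\partial_th_{\alpha\bar\beta}\Big]
$$
is a tensor on $M$. At the center of normal coordinates, the spatial part of (2.4) is $t$ times (1.2). Therefore $E_{\alpha\bar\beta}\equiv0$. Now (2.6) gives $E_{\alpha\bar0}\equiv0$, and conjugation gives $E_{0\bar\beta}\equiv0$. A second use of (2.6) gives $E_{0\bar0}\equiv0$. ∎

Following Hamilton [H], we next prescribe the derivative of the test vector at one point. We leave a real parameter $\lambda$ free.

**Lemma 2.2.** *Fix $(x_0,t_0)$ with $t_0>0$, a $(1,0)$ vector $V$ at $x_0$, and $\lambda\in\mathbb R$. In normal coordinates for $g(t_0)$ centered at $x_0$, define the constant matrices $S=I+t_0\operatorname{Ric}(x_0,t_0)$ and $W=S+\lambda I$. Let*
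$$
U=\partial_0+U',\qquad U'=\big(t_0V^i+W_{j\bar i}z^j\big)\partial_i .
$$
*Then at $(x_0,t_0)$,*
$$
\Box\big[\hat h(U,\bar U)\big]=t^2\operatorname{tr}\big(Q(V)h\big)-\frac{2\lambda}t\operatorname{Re}\hat h(\partial_0,\bar U)-\lambda^2H,\tag{2.7}
$$
$$
\Box|U'|^2=-\|W\|^2.\tag{2.8}
$$

*Proof.* Differentiate $a=tg^{-1}$ using (0.1). At the given point,
$$
\partial_\gamma a^{i\bar j}=0,\qquad \partial_0a^{i\bar j}=tS_{j\bar i},\qquad
\partial_\gamma\partial_{\bar\delta}a^{i\bar j}=tR_{j\bar i\gamma\bar\delta},\qquad \partial_\gamma\partial_{\bar0}a^{i\bar j}=t^2\nabla_\gamma R_{j\bar i},
$$
$$
\partial_0\partial_{\bar0}a^{i\bar j}=t\delta_{ij}+3t^2R_{j\bar i}+t^3\big(\partial_tR_{j\bar i}+2R_{j\bar p}R_{p\bar i}\big).
$$
Consequently $U^A\bar U^B\partial_A\partial_{\bar B}a^{i\bar j}=t\,(S^2+t^2Q(V))_{j\bar i}$. With $P_{i\bar j}=\bar U^B\partial_{\bar j}\hat h_{i\bar B}$, Lemma 2.1 gives
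$$
U^A\bar U^B\,\Box\big(\hat h_{A\bar B}\big)=2\operatorname{Re}\operatorname{tr}(SP)+\operatorname{tr}(S^2h)+t^2\operatorname{tr}\big(Q(V)h\big).
$$
The coefficients of $U$ are holomorphic and independent of $t$. So the terms of $\Box[\hat h(U,\bar U)]$ in which they are differentiated add up to $-2\operatorname{Re}\operatorname{tr}(WP)-\operatorname{tr}(W^2h)$. The total is
$$
t^2\operatorname{tr}\big(Q(V)h\big)-2\lambda\operatorname{Re}\operatorname{tr}(P+Sh)-\lambda^2H.
$$
The conjugate of (2.2) gives $\hat h(\partial_0,\bar U)=t\operatorname{tr}(P+Sh)$, and (2.7) follows.

For (2.8), note that $\partial_t|U'|^2=-\operatorname{Ric}(U',\bar U')$ and $\Delta|U'|^2=\|W\|^2-\operatorname{Ric}(U',\bar U')$. ∎

*Proof of Theorem 2.1.* Take $N$ and $\phi=e^f$ from Lemma 1.1, and let $c=12NT^2$. For small $\delta>0$, the set $\Omega=\{\delta\phi<1\}$ is open and relatively compact in $M\times[0,T]$. On $\Omega$ define
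$$
\psi=\frac{c\,\delta\,\phi^2}{(1-\delta\phi)^2}\ \ge\ c\delta .
$$
As a function of $f$, it satisfies
$$
\psi'=\frac{2\psi}{1-\delta\phi}\ge2\psi,\qquad
0<\psi''\le\frac{6\psi}{(1-\delta\phi)^2}\le12\psi\Big(1+\frac{\delta\psi}c\Big).
$$
By (1.1), therefore,
$$
\Box\psi=\psi'\,\Box f-\psi''|\nabla f|^2\ \ge\ 2Nc\delta-\frac{\delta\psi^2}{T^2}.\tag{2.9}
$$

In Lemma 2.2 we always have $\|W\|^2\le c_0(1+\lambda^2)$, where $c_0=2m(1+KT)^2$. Choose $\epsilon>0$ with $\epsilon c_0<\min(1,2Nc\delta)$. We claim that
$$
F=\hat h(U,\bar U)+\epsilon|U'|^2+\psi>0,\qquad U=\partial_0+U',\tag{2.10}
$$
for all $(x,t)\in\Omega$ and $U'\in T^{1,0}_xM$.

Since $h\ge0$, we have $F>0$ at $t=0$. Since $\overline\Omega$ is compact, we also have $F\ge\epsilon|U'|^2-c_1(1+|U'|)+\psi$ for some constant $c_1$. Moreover $\psi\to\infty$ as $\delta\phi\to1$. So $\{F\le0\}$ is compact. If the claim fails, there is a first time $t_0>0$ at which $F$ vanishes, say at $x_0$ and $U'=t_0V$. Then $F\ge0$ for $t\le t_0$.

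The first variation in $U'$ gives $\hat h(U',\bar U)+\epsilon|U'|^2=0$. Subtracting this from $F=0$, we obtain
$$
\hat h(\partial_0,\bar U)=-\psi .
$$
Extend $U$ as in Lemma 2.2, so that $F$ becomes a function of $(x,t)$ near $(x_0,t_0)$. By (A) and Proposition 1.1, $\operatorname{tr}(Q(V)h)\ge0$. By (1.1), $H+\epsilon c_0\le\phi<1/\delta$. Hence (2.7) and (2.8) give, at $(x_0,t_0)$,
$$
0\ge\Box F\ge\frac{2\lambda\psi}{t_0}-\frac{\lambda^2}\delta-\epsilon c_0+\Box\psi .
$$
Take $\lambda=\delta\psi(x_0,t_0)/t_0$ and use (2.9). Then
$$
0\ge\delta\psi^2\Big(\frac1{t_0^2}-\frac1{T^2}\Big)+2Nc\delta-\epsilon c_0>0.
$$
This contradiction proves (2.10).

Let $\epsilon\to0$ and then $\delta\to0$. The sets $\Omega$ exhaust $M\times[0,T]$, and $\psi\to0$ pointwise. By (2.1), $Z(V)\ge0$. ∎

**Remark 2.1.** Suppose $h_{\alpha\bar\beta}=u_{\alpha\bar\beta}$ with $\Box u=0$. Differentiating $\partial_{\bar0}u=a^{i\bar j}u_{i\bar j}$ shows that the complex Hessian of $u$ in $z^0,\dots,z^m$ satisfies (2.2), so it equals $\hat h$. In this case Theorem 2.1 says that $u(x,e^{z^0+\bar z^0})$ is plurisubharmonic in all $m+1$ variables. This contains the convexity of $u$ in $\log t$ pointed out in [N, §3].

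## §3 Liouville theorems

In [N-T1], Theorem 2.1 is applied to show that plurisubharmonic functions of slow growth are constant. Those results are contained in the following theorem of Liu [L]. The method and the barrier below are his. We only replace the Hessian comparison theorem and the treatment of the cut locus by one second variation.

**Theorem 3.1** (Liu). *Let $M$ be a complete connected noncompact Kähler manifold with nonnegative holomorphic sectional curvature. If $u$ is plurisubharmonic and $\limsup_{x\to\infty}u(x)/\log r_0(x)\le0$, then $u$ is constant.*

*Proof.* Otherwise, after adding a constant, $u(p)<0<u(q)$ for some points $p,q$. Let $r=d(p,\cdot)$, and choose $\delta>0$ with $u<0$ on $\{r\le3\delta\}$. On $\{r\ge3\delta\}$ the quotient $u/\log(r/\delta-1)$ attains a positive maximum $\epsilon$, at a point $x$ with $\ell=r(x)>3\delta$.

Let $\gamma:[0,1]\to M$ be a minimal geodesic from $p$ to $x$, and let $\zeta\in\mathbb C$ act on tangent vectors through the complex structure. By the second variation formula and the curvature assumption, the curve $\gamma_\zeta(s)=\exp_{\gamma(s)}(s\zeta\gamma'(s))$ satisfies
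$$
\int_0^1|\gamma_\zeta'|^2ds\le\ell^2|1+\zeta|^2+O(|\zeta|^3).
$$
In holomorphic normal coordinates at $x$, its endpoint differs by $O(|\zeta|^3)$ from the holomorphic disc $\sigma(\zeta)=\zeta\gamma'(1)$. Hence
$$
u(\sigma(\zeta))\le\epsilon\log\big(\ell|1+\zeta|/\delta-1\big)+O(|\zeta|^3),
$$
with equality at $\zeta=0$. As a function of $\log|1+\zeta|$, the first term on the right has negative second derivative. Its Laplacian at $\zeta=0$ is therefore negative. This contradicts the sub-mean value inequality for $u\circ\sigma$. ∎

**Remark 3.1.** Theorem 3.1 of [N-T1] concerns bounded $u$. Theorem 3.2 there assumes $\sup_{\{r_0=R\}}u\le o(\log t)$ with $R^2\ge t^{3/2}$, so that $\log t\le\frac43\log R$. Both are special cases of the theorem above.
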